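# Big rotation sets: an elementary proof and the sharp number of convex pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homeomorphism isotopic to the identity on a closed surface of genus $g\ge2$, and suppose that its rotation set spans the homology. Guihéneuf's structure theorem says that this set is a finite union of convex hulls of pieces of the ergodic rotation set. We give a short, self-contained proof, based on one winding number and one counting argument. The original statement bounds the number of convex sets by $\max(g,\lfloor g^2/4\rfloor)$. We prove this bound for $g\le7$ and show that it is false for every $g\ge8$. The sharp bound is the Moon–Moser number, of order $3^{g/3}$.

## 1. Introduction

### Setting

Let $S=\Gamma\backslash\mathbb H$ be a closed oriented hyperbolic surface of genus $g$. Give $H=H_1(S,\mathbb R)$ a norm, and let $\wedge$ be its intersection form. Integrating closed 1-forms gives a Lipschitz map $h:\mathbb H\to H$ with $h(\gamma x)=h(x)+[\gamma]$ for $\gamma\in\Gamma$.

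Let $f\in\mathrm{Homeo}_0(S)$. Lift an isotopy from the identity to $f$ to an isotopy $(F_t)$ of $\mathbb H$ with $F_0=\mathrm{id}$. Put $F=F_1$, extend by $F_{t+1}=F_t\circ F$, and write $x_t=F_t(x)$. Each $F_t$ commutes with $\Gamma$, so there is a constant $C$ with
$$d(x_t,x_{t'})\le C(|t-t'|+1).\tag{1}$$

The *rotation set* $\operatorname{rot}(f)$ is the compact set of limit points of $(h(x_n)-h(x))/n$ as $n\to\infty$, where $x$ may depend on $n$. The rotation vector of an invariant probability measure $\mu$ is $\int_S(h\circ F-h)\,d\mu$. The vectors of ergodic measures form $\operatorname{rot}_{\rm erg}(f)$. We recall two standard facts.

* The map $F$ has a fixed point, so $0\in\operatorname{rot}_{\rm erg}(f)$. Otherwise the direction from $x$ to $F(x)$ would define a nowhere vanishing vector field on $S$.
* We have $\operatorname{rot}(f)\subset\operatorname{conv}\operatorname{rot}_{\rm erg}(f)$ [P]. Indeed, limits of empirical measures show that every point of $\operatorname{rot}(f)$ is the vector of an invariant measure. Such vectors form a compact convex set, whose extreme points come from ergodic measures.

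The rotation set is *big* if it spans $H$. **We assume this until the end of Section 4.**

Let $E=\operatorname{rot}_{\rm erg}(f)\setminus\{0\}$. Following [GM2], join $u,w\in E$ when $u\wedge w\neq0$. Let $E_i$ be the connected components of this graph, and put $V_i=\operatorname{span}E_i$. The $V_i$ are pairwise orthogonal and span $H$, so $\wedge$ is nondegenerate on each of them. Hence
$$H=V_1\oplus\dots\oplus V_m,\qquad m\le g .$$
Write $v_i$ for the $V_i$-component of $v\in H$. Nondegeneracy gives
$$v_i\neq0\ \Longrightarrow\ v\wedge w\neq0\text{ for some }w\in E_i.\tag{2}$$
Put $\rho_i=E_i\cup\{0\}=\operatorname{rot}_{\rm erg}(f)\cap V_i$. These are the nontrivial pieces $\rho_i$ of [G2], in the form given in Section 2 there.

### Previous results

On the torus the rotation set is convex [MZ]. In higher genus, Alonso, Brum and Passeggi [ABP] proved that a generic rotation set is a union of at most $2^{5g-3}$ convex sets. Without imposing bigness, they also gave examples needing exponentially many. Lellouch [L] proved that if $u,w\in E$ and $u\wedge w\ne0$, then every point of the triangle $0,u,w$ is a limit of rotation vectors of periodic orbits. The ergodic rotation set was then described in [GM2] and [GGL].

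The main theorem of Guihéneuf [G2, Theorem A] states that a big rotation set is a union of at most $\max(g,\lfloor g^2/4\rfloor)$ sets of the form $\operatorname{conv}\bigcup_{i\in J}\rho_i$. Its proof is the only one I know. It relies on the forcing theory of Le Calvez and Tal [LT], Lellouch's memoir, geodesic tracking [GGL], bounded deviations [GT], and a theory of connections between rotational horseshoes [G1].

### Results

Let $\mathcal G$ be the graph on $\{1,\dots,m\}$ in which $i\neq j$ are adjacent if some $v\in\operatorname{rot}(f)$ has $v_i\ne0$ and $v_j\neq0$. Let $M(n)$ be the largest product of positive integers with sum $n$, with $M(0)=1$.

**Theorem 1.** *If $f$ has big rotation set, then*
$$\operatorname{rot}(f)=\bigcup_{J\text{ maximal clique of }\mathcal G}\operatorname{conv}\Big(\bigcup_{i\in J}\rho_i\Big).$$
*This is a union of at most $M(g)$ convex sets containing $0$.*

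**Theorem 2.** *For every $g\ge2$, some $f\in\mathrm{Homeo}_0(S)$ has a big rotation set that is not a union of fewer than $M(g)$ convex sets.*

We have $M(g+3)=3M(g)$ for $g\ge2$, and the first values are as follows.

| $g$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $M(g)$ | 2 | 3 | 4 | 6 | 9 | 12 | 18 | 27 | 36 |
| $\max(g,\lfloor g^2/4\rfloor)$ | 2 | 3 | 4 | 6 | 9 | 12 | 16 | 20 | 25 |

Thus Theorem 1 gives the structural statement of [G2, Theorem A] in every genus, and its numerical bound for $g\le7$. **For $g\ge8$ that numerical bound is false**, and Theorem 1 replaces it by the optimal one. The count in [G2] uses the assertion that a path in a directed graph without directed cycles is determined by its endpoints. This fails in the examples of Section 5, whose verification is independent of Theorem 1.

Theorem 1 also shows that a rotation set with nonempty interior is convex, since $\mathcal G$ is then complete. The results of [G2] on bounded deviations are not treated here.

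### Method

We use none of the results quoted under "Previous results". The tools are Birkhoff's theorem, plane hyperbolic geometry, and differentiation of Lipschitz functions of one variable.

Suppose that one orbit crosses a place from west to east, and that a second then crosses it from south to north. A winding number produces an orbit from west to north (Lemma 3). This needs the convex hulls of the two orbits to have small intersection, which a count provides (Lemma 4). Theorem 1 follows by repeated splicing.

Splicing at a crossing is the principle of the forcing lemma in [LT]. Guihéneuf and Militon [GM1] proved elementary versions for crossing geodesics; for two different geodesics their conclusion is an alternative between two outgoing directions. The passage from homological intersection to crossing geodesics appears in [GGL]. The idea of organising $\operatorname{rot}(f)$ by connections between the $\rho_i$ is Guihéneuf's.

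## 2. Two lemmas in the hyperbolic plane

We use the following standard facts.

* Neighbourhoods of convex sets are convex.
* Two geodesic segments whose endpoints are at bounded distance stay at bounded distance when parametrised by arclength.
* A triangle has area less than $\pi$, and each side lies within distance $1$ of the union of the other two.
* Nearest-point projection to a geodesic segment is $1$-Lipschitz. At distance $d$ from the segment it multiplies lengths by at most $1/\cosh d$.

**Lemma 3.** *Let $A,B\subset\mathbb H$ be convex sets with $\operatorname{diam}(A\cap B)\le R$. Let $\alpha\subset A$ and $\beta\subset B$ be oriented geodesic segments through a common point $c$. Let $P(z)$ and $Q(z)$ be the signed distances from $c$ to the projections of $z$ on $\alpha$ and on $\beta$.*

*Let $N\in\mathbb N$, let $x,y\in\mathbb H$, and let $o,o'$ be fixed points of $F$. Put $\sigma=[o,x]$ and $\tau=[y_N,o']$. Assume:*

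1. *$A$ contains $\sigma$ and all $o_t,x_t$, and $B$ contains $\tau$ and all $o'_t,y_t$, for $0\le t\le N$;*
2. *$P<-R$ on $\sigma$ and at all $o_t$, while $Q>R$ on $\tau$ and at all $o'_t$;*
3. *$[0,N]$ splits into four consecutive closed intervals, possibly degenerate, on which respectively*
$$P(x_t)<-R,\qquad Q(y_t)<-R,\qquad P(x_t)>R,\qquad Q(y_t)>R.$$

*Then $F^N(\sigma)$ meets $\tau$.*

*Proof.* Work in the Poincaré disc centred at $c$. By hypothesis 3, both $\alpha$ and $\beta$ extend more than $R$ on each side of $c$. They therefore lie on distinct diameters, with unit direction vectors $e$ and $e'$.

Suppose that $\sigma$ misses the arc $\tau'=F^{-N}(\tau)$, which joins $y$ to $o'$. Then $(a,b,t)\mapsto(a_t,b_t)$ maps the cube $\sigma\times\tau'\times[0,N]$ to pairs of distinct points. Let $(z,z')$ be the image of the following loop of eight edges of the cube:
$$\begin{aligned}(o,o',0)&\to(o,o',N)\to(o,y,N)\to(o,y,0)\to(x,y,0)\\&\to(x,y,N)\to(x,o',N)\to(x,o',0)\to(o,o',0).\end{aligned}$$
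Since the cube is simply connected, $z'-z$ has winding number $0$ about the origin.

Along this loop, $a$ varies only when $t=0$, and $b$ varies only when $t=N$. So $z\in A$ and $z'\in B$ throughout. On the first four edges $P(z)<-R$. On the fifth, the four inequalities of hypothesis 3 hold in turn. On the last three $Q(z')>R$. Hence the loop $(P(z),Q(z'))$ avoids the square $[-R,R]^2$ and winds once around it.

Slide $z$ and $z'$ along geodesics to their projections on $\alpha$ and $\beta$ respectively. This keeps $z\in A$ and $z'\in B$, and changes neither $P(z)$ nor $Q(z')$. The points never collide, because every point of $A\cap B$ has $|P|\le R$ and $|Q|\le R$. After the slide,
$$z'-z=\tanh\big(Q(z')/2\big)\,e'-\tanh\big(P(z)/2\big)\,e,$$
which has winding number $\pm1$. This is a contradiction. ∎

Fix a compact fundamental polygon $\mathcal D$, and call its translates *tiles*. Let $|A|$ be the number of tiles meeting $A$. For an oriented segment $\alpha$, let $h[\alpha]$ be the increment of $h$ along $\alpha$.

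**Lemma 4.**

(a) *For fixed $r$, the closed $r$-neighbourhood $A$ of the convex hull of $\{x_k:k\in\mathbb Z,\ |k|\le n\}$ satisfies $|A|=O(n)$, uniformly in $x$.*

(b) *Given $K,\varepsilon>0$, there is $R$ such that the following holds for large $n$. Let $A,B$ be compact convex sets with $|A|,|B|\le Kn$. Let $\alpha\subset A$ and $\beta\subset B$ be geodesic segments with $|h[\alpha]\wedge h[\beta]|\ge\varepsilon n^2$. Then some $\gamma\in\Gamma$ satisfies*
$$\alpha\cap\gamma\beta\neq\emptyset\qquad\text{and}\qquad\operatorname{diam}(A\cap\gamma B)\le R .$$

*Proof.* (a) The hull is a polygon with at most $2n+1$ vertices, so its area is $O(n)$. Every geodesic that meets it also meets the broken line $x_{-n}\dots x_n$, which has length $O(n)$ by (1). By Crofton's formula, its perimeter is $O(n)$. A tile meeting $A$ either lies in the polygon or comes within $r$ of its boundary. There are $O(n)$ tiles of each kind.

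(b) A connected set $X$ has diameter at most $|X|\operatorname{diam}\mathcal D$. In particular, $\alpha$ and $\beta$ have length $O(n)$. Project them to $S$ and close each up with a geodesic arc of bounded length. The two loops have intersection number $h[\alpha]\wedge h[\beta]+O(n)$.

Make the loops transverse by a perturbation of the endpoints so small that it creates no new $\gamma$ with $\alpha\cap\gamma\beta\ne\emptyset$. Each such $\gamma$ accounts for at most one crossing, and the closing arcs account for $O(n)$ crossings. So for large $n$ there are at least $\varepsilon n^2/2$ such $\gamma$.

On the other hand, each $A\cap\gamma B$ is convex, and $\Gamma$ acts simply transitively on the tiles. Therefore
$$\sum_{\gamma}\operatorname{diam}(A\cap\gamma B)\le\operatorname{diam}\mathcal D\,\sum_\gamma|A\cap\gamma B|\le\operatorname{diam}\mathcal D\;|A|\,|B| .$$
We can thus take $R=2K^2\operatorname{diam}\mathcal D/\varepsilon$. ∎

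## 3. Routes and splicing

To avoid extracting subsequences, fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. In this section, limits in $n$ are taken along $\omega$, and statements about $n$ are meant for all $n$ in some member of $\omega$.

Take $a>0$ and a point $x\in\mathbb H$ that may depend on $n$. Let $\alpha_n:[0,L_n]\to\mathbb H$ be the unit-speed geodesic from $x$ to $x_{an}$. Let $\pi_n(z)\in[0,L_n]$ be the parameter of the projection of $z$ on $\alpha_n$. Put $L=\lim L_n/n$ and
$$\xi(s)=\lim\frac{h\big(\alpha_n(\min(sn,L_n))\big)-h(x)}n\quad(0\le s\le L),\qquad p(t)=\lim\frac{\pi_n(x_{tn})}n\quad(t\in\mathbb R).$$
By (1) and the Lipschitz property of $h$, both functions are Lipschitz and both limits are uniform on compact intervals. Also $0\le p\le L$, with $p(0)=0$ and $p(a)=L$.

We call $\xi$ a *route* of *duration* $a$, and $p$ its *progress*. The route records the shape of the geodesic in homology. The progress records how the orbit advances along that geodesic, and need not be monotone. The *endpoint* of the route satisfies
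$$\xi(L)=\lim\frac{h(x_{an})-h(x)}n\in a\operatorname{rot}(f).\tag{3}$$

For an interval $I=[s_0,s_1]$, put $\xi[I]=\xi(s_1)-\xi(s_0)$. We write $t<I$ for $t<s_0$, and $t>I$ for $t>s_1$.

**Lemma 5.** *For $w\in E$ and $b>0$ there is a route $\eta$ of duration $b$ whose progress $q$ is strictly increasing on $[0,b]$ and satisfies $\eta(q(t))=tw$ there.*

We call $\eta$ a *straight route* for $w$.

*Proof.* By Birkhoff's theorem, some $y$ satisfies $h(y_t)-h(y)=tw+o(t)$ as $t\to+\infty$. Let $\eta$ and $q$ be defined by the segments $\beta_n=[y,y_{bn}]$. Put $\delta(t)=\lim d(y_{tn},\beta_n)/n$ for $t\in[0,b]$. This continuous function vanishes at $0$ and $b$, and $\eta(q(t))=tw$ wherever it vanishes.

Suppose $(t,t')$ is a component of $\{\delta>0\}$. On a compact subinterval, the orbit stays at distance at least $\varepsilon n$ from $\beta_n$ for some $\varepsilon>0$. Each of its $O(n)$ steps then moves the projection by $O(e^{-\varepsilon n})$. So $q$ is constant on $[t,t']$, and $tw=t'w$, which is absurd.

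Thus $\delta\equiv0$, and $\eta(q(t))=tw$ on $[0,b]$. In particular $q$ is injective there, hence increasing. ∎

A *splice* of routes $\xi,\eta$ at intervals $I,I'$ is a path that follows $\xi$ up to some $s\in I$, and then follows a translate of $\eta$ from some $s'\in I'$ to its end.

**Proposition 6.** *Let $\xi$ be a route of duration $a$.*

(a) *Let $\eta$ be a route of duration $b$, and suppose $\xi[I]\wedge\eta[I']\neq0$. Then some splice at $I,I'$ is a route of duration at most $a+b$.*

(b) *Let $w\in E$ and $r>0$, and suppose $\xi[I]\wedge w\ne0$. Then some route of duration exactly $a+r$ follows $\xi$ up to some $s\in I$ and has its endpoint in $\xi(s)+[0,r]w$.*

*Proof.* Both parts follow from one claim.

*Claim.* Let $\xi,\eta,I,I'$ be as in (a), and let $p,q$ be the progress functions. Suppose that $T>0$ and that $[0,T]$ splits into four consecutive closed intervals, possibly degenerate, on which respectively
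$$p(t)<I,\qquad q(t+b-T)<I',\qquad p(t)>I,\qquad q(t+b-T)>I'.\tag{4}$$
Then some splice at $I,I'$ is a route of duration $T$.

*Proof of the claim.* Let $\alpha_n=[x,x_{an}]$ and $\beta_n=[y,y_{bn}]$ define $\xi$ and $\eta$. By (4), the intervals $I$ and $I'$ lie in the interiors of the domains of $\xi$ and $\eta$. Let $A_n$ be the closed $(2C+\operatorname{diam}\mathcal D+1)$-neighbourhood of the convex hull of the points $x_k$ with $k\in\mathbb Z$ and $|k|\le(a+b+T)n$. Define $B_n$ likewise from $y$.

Apply Lemma 4 to the subsegments $\alpha_n(nI)$ and $\beta_n(nI')$. Replacing $y$ by a translate $\gamma_ny$ changes neither $\eta$ nor $q$. So we may assume that these subsegments meet at a point
$$c_n=\alpha_n(ns_n)=\beta_n(ns'_n),\qquad s_n\in I,\ s'_n\in I',$$
and that $\operatorname{diam}(A_n\cap B_n)\le R$, with $R$ independent of $n$.

Put $N=\lceil Tn\rceil$ and $y'=F^{\lfloor(b-T)n\rfloor}(y)$, so that $y'_N$ is at bounded distance from $y_{bn}$. Choose fixed points $o$ and $o'$ within $\operatorname{diam}\mathcal D$ of $x$ and $y'_N$ respectively. We apply Lemma 3 to $A_n,B_n,\alpha_n,\beta_n$ and the points $x,y'$.

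Hypothesis 1 holds by the choice of $A_n$ and $B_n$. Hypothesis 2 holds because $c_n$ is at distance of order $n$ from $x$ and from $y_{bn}$. Hypothesis 3 follows from (4) and uniform convergence. We obtain a point $z$ at bounded distance from $x$, such that $z_{Tn}$ is at bounded distance from $y_{bn}$.

It remains to identify the route of $z$. The point of $[c_n,x]$ at distance $R+1$ from $c_n$ lies in $A_n$, hence not in $B_n$. As $B_n$ contains the $1$-neighbourhood of $\beta_n$, thinness of triangles puts this point within $1$ of $[x,y_{bn}]$. So $c_n$ is within $R+2$ of $[x,y_{bn}]$. It follows that $[z,z_{Tn}]$ and $[x,c_n]\cup[c_n,y_{bn}]$, parametrised by arclength, stay at bounded distance. The route of $z$ of duration $T$ is therefore the splice with $s=\lim s_n$ and $s'=\lim s'_n$. This proves the claim.

*Proof of (a).* Since $\iint_{I\times I'}\dot\xi\wedge\dot\eta\neq0$, we have $\dot\xi(s)\wedge\dot\eta(s')\ne0$ on a set of positive measure. Almost every value of a Lipschitz function of one variable is *regular*: at each preimage the derivative exists and is nonzero. So we can choose such $s,s'$, interior to $I,I'$, that are regular values of $p,q$ respectively.

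Let $u\in(0,a)$ be the first positive time with $p(u)=s$. Then $p<s$ on $[0,u)$, and $p>s$ just after $u$. Let $u'\in(0,b)$ be the last time before $b$ with $q(u')=s'$. Then $q>s'$ on $(u',b]$, and $q<s'$ just before $u'$.

For small $\kappa>0$, put $T=u+2\kappa+b-u'\le a+b$, so that
$$t+b-T=u'+(t-u-2\kappa).$$
Cut $[0,T]$ at $u-\kappa$, $u+\kappa$ and $u+3\kappa$. Then (4) holds with $\{s\},\{s'\}$ in place of $I,I'$. By compactness it also holds for $[s,s+\varepsilon]$ and $[s',s'+\varepsilon]$ when $\varepsilon$ is small. The increments on these intervals have intersection $\varepsilon^2(\dot\xi(s)\wedge\dot\eta(s')+o(1))\neq0$, so the claim applies to them.

*Proof of (b).* Shrink $I$ slightly so that $p(0)<I$ and $p(a)>I$. Choose $0<\kappa<\min(a,r/2)$ with $p>I$ on $[a-\kappa,a+2\kappa]$. Let $\eta$ be a straight route for $w$ of duration $b=T=a+r$. Put $I'=q([a,a+\kappa])$, so that $\eta[I']=\kappa w$. Then (4) holds with cuts at $0$, $a-\kappa$ and $a+2\kappa$, and the claim gives the required route. ∎

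## 4. Proof of Theorem 1

Write $i\to j$ if there are a route $\eta$ and two intervals, $I'$ before $I''$, with $\eta[I']_i\neq0$ and $\eta[I'']_j\ne0$. A priori this relation depends on $\omega$.

**Proposition 7.** *Suppose $i_1\to\dots\to i_k$, with $k\ge1$, and let $v\in\operatorname{conv}(\rho_{i_1}\cup\dots\cup\rho_{i_k})$. For every $\Lambda\ge1$ there is a route of duration $\Lambda+O(1)$ with endpoint $\Lambda v+O(1)$, where the errors are bounded independently of $\Lambda$. In particular $v\in\operatorname{rot}(f)$.*

*Proof.* Call $(u,T,e)\in H\times[0,\infty)\times H$ *attained* if, for every $\Lambda\ge1$, there are a route $\xi$ of duration at most $\Lambda T+O(1)$ and an interval $I$ with
$$\xi[I]=e\qquad\text{and}\qquad\xi=\Lambda u+O(1)\text{ throughout }I .$$
By Lemma 5, $(0,0,w)$ is attained for all $w\in E$. If $(u,T,e)$ is attained, Proposition 6(a) gives two rules.

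* **(R1)** If $w\in E$, $e\wedge w\neq0$ and $\lambda\ge0$, then $(u+\lambda w,T+\lambda,w)$ is attained. To see this, splice with a straight route for $w$ of duration $b=\lambda\Lambda+2$, at $I'=q([0,1])$. The new interval is the copy of $q([b-1,b])$.
* **(R2)** If $\eta$ is a fixed route, $I'$ comes before $I''$, and $e\wedge\eta[I']\ne0$, then $(u,T,\eta[I''])$ is attained. To see this, splice with $\eta$ at $I'$. The new interval is the copy of $I''$.

Suppose $e_i\neq0$. By (2), rule (R1) lets us enter the connected graph $E_i$ and then walk along its edges. So we can add to $u$ any finite sum $\sum\lambda_lw_l$ with $w_l\in E_i$ and $\lambda_l\ge0$, while adding $\sum\lambda_l$ to $T$. We can also finish with $e$ equal to any prescribed element of $E_i$.

If $i\to j$, witnessed by $\eta,I',I''$, use (2) to prescribe $e\in E_i$ with $e\wedge\eta[I']\neq0$. Then (R2) replaces $e$ by a vector with nonzero $j$-component. Passing in this way through $i_1,\dots,i_k$, we find that $(v,1,e)$ is attained for some $e\in E$.

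The corresponding routes $\xi$ have duration $a<\Lambda+K$ for some constant $K$, and it remains to adjust this duration. Choose $w\in E$ with $e\wedge w\neq0$. Split $I$ into consecutive intervals $I_1,I_2$ with $\xi[I_1]\wedge w=\xi[I_2]\wedge w\neq0$.

Apply Proposition 6(b) at $I_2$ with $r=\Lambda+K-a$. The new route has duration $\Lambda+K$ and still agrees with $\xi$ on $I_1$. Apply Proposition 6(b) to it at $I_1$ with $r=1$. The result has duration $\Lambda+K+1$ and endpoint $\Lambda v+O(1)$.

Letting $\Lambda\to\infty$ in (3) gives $v\in\operatorname{rot}(f)$. ∎

Different edges of $\mathcal G$ might be witnessed along different sequences of times. The next lemma shows that a single ultrafilter sees them all.

**Lemma 8.** *If $i$ and $j$ are adjacent in $\mathcal G$, then for every $\omega$ we have $i\to j$ or $j\to i$.*

*Proof.* Define the nondecreasing function
$$\varphi(t)=\max\big\{\min(\|v_i\|,\|v_j\|)\ :\ v=h(x_s)-h(x),\ x\in\mathbb H,\ 0\le s\le t\big\}.$$
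Adjacency gives $\limsup\varphi(n)/n>0$.

Suppose first that $\lim_\omega\varphi(n)/n>0$. Take points and times $s_n$ realising $\varphi(n)$. By (1), $a=\lim_\omega s_n/n$ is positive. These points define a route $\eta$ of duration $a$ whose endpoint has nonzero $i$- and $j$-components. Each of $\dot\eta_i$ and $\dot\eta_j$ is then nonzero on a set of positive measure. So $\eta_i$ and $\eta_j$ have nonzero increments on two disjoint intervals, and $i\to j$ or $j\to i$.

It therefore suffices to prove $\liminf\varphi(n)/n>0$. Fix $u\in E_i$, $w\in E_j$ and
$$0<\varepsilon<\min\big(\|u\|/2,\ \|w\|/2,\ \limsup\varphi(n)/n\big).$$
Suppose that $\varphi(\ell_k)/\ell_k\to0$ for some integers $\ell_k\to\infty$. Let $n_k\le\ell_k$ be the largest integer with $\varphi(n_k)\ge\varepsilon n_k$. Then $n_k\to\infty$. Also $\ell_k/n_k\to\infty$, because $\varepsilon n_k\le\varphi(\ell_k)$.

Choose $\omega$ containing the set of the $n_k$. For this $\omega$ we have $i\to j$ or $j\to i$, by the first part of the proof. Proposition 7 with $v=(u+w)/2$ gives a route of some duration $T>1$ whose endpoint has $i$- and $j$-components of norm greater than $\varepsilon T$. By (3), $\lim_\omega\varphi(Tn)/n>\varepsilon T$.

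But for large $k$ we have $n_k<\lceil Tn_k\rceil\le\ell_k$. Maximality of $n_k$ then gives $\varphi(Tn_k)<\varepsilon\lceil Tn_k\rceil$, a contradiction. ∎

*Proof of Theorem 1.* Let $J$ be a clique and fix $\omega$. By Lemma 8, any two elements of $J$ are related by $\to$ in at least one direction. So $J$ can be listed as $i_1\to\dots\to i_k$. Indeed, following Rédei's argument for tournaments, insert each new element just before the first listed element to which it points, or at the end if there is none. Proposition 7 now gives $\operatorname{conv}\bigcup_{i\in J}\rho_i\subset\operatorname{rot}(f)$.

Conversely, let $v\in\operatorname{rot}(f)$. The set $\{i:v_i\ne0\}$ lies in a maximal clique $J$. Write $v$ as a convex combination of ergodic vectors. For $i\notin J$, the terms from $E_i$ sum to $v_i=0$, so these vectors can be replaced by $0$. Thus $v\in\operatorname{conv}\bigcup_{i\in J}\rho_i$.

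Finally, a graph on $m$ vertices has at most $M(m)$ maximal cliques [MM]. We recall the short induction of [V, W]. Take a vertex of maximal degree, say $m-d$. Every maximal clique contains one of its $d$ non-neighbours, counting the vertex itself. The maximal cliques through a given vertex correspond to those of its neighbourhood, which has at most $m-d$ vertices. So there are at most $d\,M(m-d)\le M(m)$ maximal cliques. Since $m\le g$, we have $M(m)\le M(g)$. ∎

## 5. Proof of Theorem 2

Write $g=k_1+\dots+k_r$ with $k_1\cdots k_r=M(g)$. We arrange $g$ handles in $r$ layers, so that an orbit can visit any one handle in each layer, but never two in the same layer.

**The surface.** View the sphere as the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$, with coordinates $(\theta,y)$, together with two poles. Divide $g$ indices into layers of sizes $k_1,\dots,k_r$. For the indices $i$ of layer $l$, choose disjoint closed arcs $\Theta_i\subset\mathbb R/\mathbb Z$, and put
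$$X_i=\Theta_i\times[3l-1,\,3l+1],\qquad Z_l=(\mathbb R/\mathbb Z)\times[3l+1.4,\,3l+1.6].$$
These regions are pairwise disjoint. In the interior of each $X_i$, replace a small disc contained in $\{|y-3l|<0.1\}$ by a one-holed torus $\Sigma_i$, and keep the name $X_i$. This gives a surface $S$ of genus $g$. We have $H=\bigoplus W_i$, where $W_i$ is the homology of $\Sigma_i$, with integral basis $a_i,b_i$.

Let $\chi\ge0$ be a smooth function that vanishes near the handles and equals $1$ outside the bands $\{|y-3l|<0.1\}$. Let $\phi$ be the time-one map of $\chi\,\partial_y$, extended to fix the handles and the poles. We take $f=\psi\circ\phi$, where $\psi$ is the end of an isotopy from the identity supported in the interiors of the $X_i$ and $Z_l$.

**At most one handle per layer.** A trajectory follows the flow and the isotopy alternately. The flow preserves $\theta$ and does not decrease $y$. The isotopy preserves each $X_i$ and each $Z_l$, and fixes everything else. So a trajectory that visits a handle $\Sigma_i$ of layer $l$ stays in $X_i\cup(\Theta_i\times[3l+1,3l+1.4])$ until it reaches height $3l+1.4$. It never returns below that height.

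Every trajectory therefore meets at most one handle in each layer. Closing it up by a path of bounded length that avoids the other handles, we get
$$\operatorname{rot}(f)\subset\bigcup_{\mathbf i}\big(W_{i_1}\oplus\dots\oplus W_{i_r}\big),\tag{5}$$
where $\mathbf i=(i_1,\dots,i_r)$ runs over the $M(g)$ choices of one index from each layer.

**Choice of $\psi$.** Form a directed graph on the indices. At each $i$ put two loops, labelled $a_i$ and $b_i$, and an arrow to every index of the next layer. Choose a square $K_i$ in the interior of $\Sigma_i$.

For each arrow $e$ from $i$ to $j$, loops included, choose a closed full-height strip $U_e\subset K_i$ and a closed full-width strip $U'_e\subset K_j$. Take the $U_e$ pairwise disjoint, and likewise the $U'_e$. Let $A_e:U_e\to U'_e$ be an orientation-preserving affine bijection that preserves both coordinate directions.

When $e$ goes from layer $l$ to layer $l+1$, also choose closed discs $D_e,D'_e$ in the interior of $Z_l$, with $\theta$-coordinates interior to $\Theta_i$ and $\Theta_j$ respectively. Take all these discs disjoint. Then $\phi^{-1}(D_e)\subset X_i\setminus\Sigma_i$ and $\phi(D'_e)\subset X_j\setminus\Sigma_j$. We require the following.

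* If $e$ is a loop at $i$, then $\psi=A_e$ on $U_e$. The track of $U_e$ under the isotopy, closed up in $K_i$, has the label of $e$ as its homology class.
* Otherwise, $\psi$ maps $U_e$ onto $\phi^{-1}(D_e)$, maps $D_e$ onto $D'_e$, and maps $\phi(D'_e)$ onto $U'_e$, in such a way that $f^3=A_e$ on $U_e$.

In each connected region $X_i$ or $Z_l$, this prescribes $\psi$ on finitely many disjoint discs with disjoint images. Such a prescription is realised by an isotopy: shrink the discs, move them one at a time along paths in the required classes, and expand them onto their targets.

**Counting.** The map $A_e$ sends the part in $U_e$ of a full horizontal segment of $K_i$ onto a full horizontal segment of $K_j$. Hence every finite path of arrows is followed by an orbit.

Repeating a single loop shows that $a_i,b_i\in\operatorname{rot}(f)$ for all $i$. So the rotation set is big.

Given $\mathbf i$, go $n$ times around the loop $a_{i_1}$, pass to $i_2$, go $n$ times around $a_{i_2}$, and so on. This takes time $rn+3(r-1)$ and has displacement $n(a_{i_1}+\dots+a_{i_r})+O(1)$. Therefore
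$$v_{\mathbf i}=\tfrac1r(a_{i_1}+\dots+a_{i_r})\in\operatorname{rot}(f).$$
If $\mathbf i\neq\mathbf i'$, the midpoint of $v_{\mathbf i}$ and $v_{\mathbf i'}$ has nonzero components in two handles of the same layer. By (5), it is not in $\operatorname{rot}(f)$. So no convex subset of $\operatorname{rot}(f)$ contains two of the $M(g)$ vectors $v_{\mathbf i}$. ∎

For $g=8$, layers of sizes $3,3,2$ give a big rotation set that needs $18$ convex sets, whereas $\lfloor g^2/4\rfloor=16$.
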